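\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uB}{\underline B}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Coordinates under critical curvature bounds]{Regular coordinates on manifolds with boundary under critical curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct almost Euclidean $W^{2,p}$-coordinates of uniform size on Riemannian $n$-manifolds with boundary, $n\ge3$, from a lower bound on the volume radius, an $L^p$-bound on the curvature and an $L^q$-bound on the second fundamental form of the boundary. We cover all $p\ge n/2$ and $q\ge n-1$, with smallness required only at the endpoints, and this range is optimal. In particular, small $L^{n/2}$-curvature yields bi-Lipschitz coordinates.

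We also show that, contrary to a claim in the literature, such coordinates cannot in general flatten the boundary. We identify the bound on the mean curvature under which they can.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent We consider the following question, studied for $H^2$-coordinates in dimension three by Czimek \cite{Cz}.

\medskip
\emph{Which integral bounds on the curvature of a manifold, and on the second fundamental form of its boundary, guarantee coordinates of a definite size in which the metric is almost Euclidean and has two more derivatives than the curvature?}
\medskip

We find the full range of exponents in every dimension $n\ge3$. Write $\Theta$ for the second fundamental form of $\pr M$ and $e$ for the Euclidean metric. The volume radius $r_{vol}(M,1)$ is the infimum of $\vol\, B_g(z,r)/|B_r|$ over $z\in M$ and $r<1$, where $B_r$ is the Euclidean ball. Here is the result in global form; Section \ref{sec:statement} contains the local form.

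\begin{theorem}[Regular coordinates, version 1]\label{thm:1}
Let $n\ge3$, $n/2\le p<\infty$, $n-1\le q<\infty$ and $\Lambda,v,\eta>0$. There are $\eps=\eps(n,p,q,v,\eta)>0$ and $r=r(n,p,q,v,\eta,\Lambda)>0$ with the following property. Let $(M,g)$ be a complete Riemannian $n$-manifold with boundary such that
\[
\|\Rm\|_{L^p(M)}\le\Lambda,\qquad \|\Theta\|_{L^q(\pr M)}\le\Lambda,\qquad r_{vol}(M,1)\ge v .
\]
If $p=n/2$, assume that the first norm is at most $\eps$. If $q=n-1$, assume that the second norm is at most $\eps$.
\begin{enumerate}
\item {\bf $L^p$-regularity.} Every geodesic ball of radius $r$ carries coordinates in which $(1-\eta)e\le g\le(1+\eta)e$ and
\[
r^{1-n/p}\|\pr g\|_{L^p}+r^{2-n/p}\|\pr^2g\|_{L^p}\le\eta .
\]
\item {\bf Higher regularity.} For $m\ge1$, the same coordinates satisfy
\[
\|g-e\|_{W^{m+2,p}}\le C\Big(\eta+\sum_{j=1}^m\|\nabla^j\Rm\|_{L^p(M)}\Big),
\]
where $C$ depends on $m$ and the above parameters. For this estimate, if $p=n/2$ or $q=n-1$, we allow $\eps$, $r$ and the coordinates to depend on $m$.
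\end{enumerate}
\end{theorem}

In dimension three the Ricci tensor determines $\Rm$, so the case $(n,p,q)=(3,2,4)$ is the statement of \cite[Theorem 1.1]{Cz}. We go beyond it in three respects.
\begin{itemize}
\item The exponents are optimal, and smallness at the endpoints is necessary (Proposition \ref{prop:sharp}). For $H^2$-coordinates in dimension three, the $L^4$-bound on $\Theta$ can be replaced by an $L^q$-bound with any $q>2$, or by smallness in $L^2$.
\item The endpoint $p=n/2$ is included, although $W^{2,n/2}$ does not embed in $L^\infty$. To our knowledge this case is new even when $\pr M=\emptyset$.
\item We determine when the coordinates can flatten the boundary. Theorems 3.1 and 5.1 of \cite{Cz} (we refer to the arXiv version throughout) assert that boundary harmonic $H^2$-charts of uniform size exist for $(n,p,q)=(3,2,4)$. \emph{This assertion is false}, even for flat manifolds with $|\Theta|\le1$. We prove that it holds with $W^{1,6}$ in place of $H^2$, and that it holds with $H^2$ if the mean curvature is bounded in $H^{1/2}$. The latter condition is necessary. See Theorem \ref{thm:harm} and Proposition \ref{prop:sharp}.
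\end{itemize}
Our proofs do not rely on \cite{Cz}.

\subsection{Coordinates under integral curvature bounds}
On manifolds without boundary, harmonic coordinates of uniform size for $p>n/2$ are a classical part of Cheeger--Gromov theory; see \cite{An,Ya,Pe}. Manifolds with boundary were treated under pointwise curvature bounds in \cite{Ko,AKKLT,Kn}, and boundary harmonic coordinates are used in \cite{AKKLT}.

At the scale-invariant exponent the closest results are the following. None of them involves a boundary.
\begin{itemize}
\item For surfaces, bi-Lipschitz parametrisations are due to Toro \cite{To}, M\"uller and \v Sver\'ak \cite{MSv}, and Bonk and Lang \cite{BL}.
\item For $n\ge3$, Martino and Rivi\`ere \cite{MR} construct bi-Lipschitz harmonic coordinates when $\Rm$ is small in the Lorentz space $L^{(n/2,1)}$, a proper subspace of $L^{n/2}$. They need no volume bound, but the metric must be given on $\R^n$, or on a ball with control of the metric along the bounding sphere.
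\item When $\Rm$ is small in $L^{n/2}$, and under assumptions on the Sobolev constant and the volume, Lee and Lee \cite{LL} obtain bi-H\"older coordinates by Ricci flow.
\end{itemize}

\subsection{Frames and bounded primitives}
Our coordinates are not harmonic. They are obtained in three steps.
\begin{enumerate}
\item In a given chart we find an orthonormal coframe $\theta$ whose connection form is controlled in $L^n$ by the curvature. We then write $\theta=dy+\alpha$ with $\alpha$ small in $L^\infty\cap W^{1,n}$, and take $y$ as new coordinates. Producing coordinates from a good frame is the method of H\'elein \cite{He} and of \cite{MR}, and rests on the idea of Uhlenbeck's gauge theorem \cite{Uh}. What lets us reach $L^{n/2}$ is that $\alpha$ can be chosen bounded. This is the phenomenon discovered by Bourgain and Brezis \cite{BB}.
\item A blow-up argument in the manner of Anderson \cite{An} gives charts of uniform size which flatten the boundary and in which $g\in L^\infty\cap W^{1,n}$. As in \cite{Cz}, the limit is identified by doubling. The transition maps are not known to converge in $C^1$, so we glue them by mollifying at a variable scale.
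\item We repeat the first step without flattening the boundary. The coordinate domains then need not be uniformly Lipschitz, and we construct a Poincar\'e operator for them. Each repetition halves the higher norms of the metric, up to a curvature term.
\end{enumerate}

\subsection{Overview of the paper}
Section \ref{sec:prelim} collects the tools, and Section \ref{sec:statement} states the results. The three steps above are carried out in Sections \ref{sec:improve}, \ref{sec:blowup} and \ref{sec:higher}. Section \ref{sec:sub} treats boundary harmonic coordinates, and Section \ref{sec:examples} gives the counterexamples. Two linear lemmas are proved in the appendices.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Charts and almost isometries}
Manifolds and metrics are smooth, and boundaries may be empty. The ball $B_g(z,r)$ is open and refers to the length metric of $M$. Euclidean balls $B(a,r)$ and $B_r=B(0,r)$ are closed. We put $\HH=\{x^n\ge0\}$, $B_r^+=B_r\cap\HH$ and $\uB_r=B_r\cap\pr\HH$. The Hardy--Littlewood maximal operator is $\MM$.

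For $U\subset M$ and $y:U\to\R^n$, define, with norms taken with respect to $g$,
\[
[y]=\|y^*e-g\|_{L^\infty(U)}+\|\nabla^2y\|_{L^n(U)} .
\]
This is invariant under $(g,y)\mapsto(\lambda^2g,\lambda y)$. If $y$ is a coordinate system, then $\nabla^2y=-\Gamma$, where $\Gamma$ denotes the Christoffel symbols. So $[y]$, when small, is comparable to $\|g-e\|_{L^\infty}+\|\pr g\|_{L^n}$.

The quantity $[y]$ is continuous on $W^{2,2n}$. Smooth maps are dense in this space, also under the constraint that $y^n=0$ on $\pr M$. We smooth the maps we construct without further comment.

\begin{definition}
A \emph{$\delta$-chart of radius $r$} is a diffeomorphism $x:U\to D$ with $U\subset M$ and $[x]\le\delta$, where either $D=B_r$ and $U\cap\pr M=\emptyset$, or $D=B_r^+$ and $U\cap\pr M=x^{-1}(\uB_r)$.
\end{definition}

If $x$ is a $\delta$-chart and $[y]\le\delta$, then $\Phi=y\circ x^{-1}$ satisfies the hypothesis of the next lemma with $C\delta$ in place of $\delta$.

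\begin{lemma}\label{lem:iso}
Let $D=B_r$ or $B_r^+$, and let $\Phi:D\to\R^n$ satisfy $\dist(\pr\Phi,O(n))\le\delta$ and $\|\pr^2\Phi\|_{L^n}\le\delta$, with $\delta$ small.
\begin{enumerate}
\item[(a)] For $a\in D$ and $t>0$ there is $O\in O(n)$ such that
\[
|\Phi(b)-\Phi(a)-O(b-a)|\le C\delta t\qquad\text{for } b\in D\cap B(a,t).
\]
Hence $\Phi$ is $(1+C\delta)$-bi-Lipschitz, and $B(b,t)\subset D$ implies $B(\Phi(b),(1-C\delta)t)\subset\Phi(D)$.
\item[(b)] Let $D=B_r^+$, $\Phi(0)=0$ and $\Phi^n=0$ on $\uB_r$. Then, up to the sign of $\Phi^n$, we have $\Phi^n>0$ off $\uB_r$ and $\Phi(D)\supset B^+_{(1-C\delta)r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $D\cap B(a,t)$ is convex and has bounded eccentricity. By the Sobolev--Poincar\'e inequality, the averaged $L^{2n}$-distance on this set from $\pr\Phi$ to its mean is at most $C\delta$. So the mean is $C\delta$-close to some $O\in O(n)$, and Morrey's inequality gives the estimate in (a).

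For (b), apply (a) with $t=b^n$ and with $a$ the projection of $b$ to $\pr\HH$. Then $O$ preserves $\pr\HH$ up to an error $C\delta$, so $|\Phi^n(b)|\ge b^n/2$. Both inclusions follow by connectedness, since $\Phi$ is open and moves the bounding sphere outside the smaller ball.
\end{proof}

\subsection{Poincar\'e operators and bounded primitives}
A \emph{Poincar\'e operator of order $N$} on $\Omega\subset\R^n$ is a linear map $P$ from $l$-forms on $\Omega$, $l=1,2$, to $(l-1)$-forms on $\R^n$ such that
\begin{align}
\omega&=dP\omega+Pd\omega&&\text{on $\Omega$, for $1$-forms }\omega,\label{eq:hom}\\
\|P\omega\|_{W^{k+1,s}(\R^n)}&\le C\|\omega\|_{W^{k,s}(\Omega)}&&\text{for }0\le k\le N,\ 1<s<\infty .\label{eq:P}
\end{align}

We quote the following from \cite[Section 3]{CM}, in particular Corollary 3.4 and Remark 3.5 there, combined with Stein's extension operator \cite{St}.

\begin{lemma}\label{lem:CM}
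Let $\Omega$ be bounded and star-shaped with respect to a ball. Then there is one Poincar\'e operator of all orders on $\Omega$. Its constants depend only on $n,k,s$, the diameter of $\Omega$ and the radius of the ball. On $\Omega$ it has a kernel bounded by $C|x-y|^{1-n}$, and \eqref{eq:hom} holds for distributions. For $\Omega=B_1$ it can be chosen to commute with reflections.
\end{lemma}

The next lemma is proved in Appendix \ref{app:ext}.

\begin{lemma}\label{lem:ext}
Let $\Omega=\Phi(D)$, where $\Phi$ is smooth and as in Lemma \ref{lem:iso}, with $r=1$ and $\delta\le\delta(n)$. For every $N\ge1$, the domain $\Omega$ has a Poincar\'e operator of order $N$, and an extension operator bounded on $W^{k,s}$ for $0\le k\le N$ and $1<s<\infty$. The constants depend only on $n,N,s$.
\end{lemma}

\begin{lemma}\label{lem:BB}
For every $1$-form $\beta\in W^{1,n}(\R^n)$ there is a function $f$ such that
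\[
\|\beta-df\|_{L^\infty}\le C\|\beta\|_{W^{1,n}},\qquad \|f\|_{W^{k+1,s}}\le C_{k,s}\|\beta\|_{W^{k,s}}
\]
for all $k\ge0$ and $1<s<\infty$ simultaneously.
\end{lemma}

For the single space $W^{1,n}$ this is the theorem of Bourgain and Brezis \cite{BB}. It was extended to other critical spaces in \cite{BRWY,Ar}, and to all critical Sobolev spaces in \cite{DDSWY}. We need one $f$ for all the spaces at once, and give a short direct proof in Appendix \ref{app:BB}.

\subsection{Product estimates}
Let $w$ be a finite family of functions. A \emph{product of weight $j$} in $w$ is a monomial $\pr^{a_1}w\cdots\pr^{a_l}w$ with $l\ge2$ and $\sum(a_i+1)=j$, possibly multiplied by a bounded coefficient. Let $\Pi_k(w)$ be the sum of the $L^p$-norms of all these monomials of weight at most $k+2$.

\begin{lemma}\label{lem:prod}
Let $\Omega$ be as in Lemma \ref{lem:CM} or Lemma \ref{lem:ext}.
\begin{enumerate}
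\item[(a)] If $\|w\|_{L^n}\le1$, then $\Pi_k(w)\le C_k\|w\|_{L^n}\|w\|_{W^{k+1,p}}$.
\item[(b)] If $\|w\|_{L^s}\le1$ for some $s>n$, then for every $\kappa>0$,
\[
\Pi_k(w)\le\kappa\|w\|_{W^{k+1,p}}+C_{k,\kappa}\|w\|_{L^p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $w$ to $\R^n$. For a monomial of weight $j$ put $\vartheta_i=(a_i+1)/j$. The Gagliardo--Nirenberg inequality gives
\[
\|\pr^{a_i}w\|_{L^{p/\vartheta_i}}\le C\|w\|_{L^n}^{1-\vartheta_i}\|w\|_{W^{j-1,p}}^{\vartheta_i}.
\]
Since $\sum\vartheta_i=1$, H\"older's inequality proves (a).

For (b), apply the rescaled estimate on the cubes of a grid of side $\ell$. On each of them $\|w\|_{L^n}\le C\ell^{1-n/s}$. Summing over the cubes gives
\[
\Pi_k(w)\le C\ell^{1-n/s}\|w\|_{W^{k+1,p}}+C_\ell\|w\|_{W^{k,p}}.
\]
Choose $\ell$ small and interpolate the last norm.
\end{proof}

\section{The precise statements}\label{sec:statement}

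\begin{theorem}[Regular coordinates, version 2]\label{thm:2}
Let $n\ge3$, $n/2\le p<\infty$, $n-1\le q<\infty$, $v>0$ and $m\ge0$. There are $\eps,\rho,C>0$, depending only on these numbers, with the following property. Suppose that $\BB=B_g(o,1)\subset M$ has compact closure, that
\begin{equation}\label{eq:vol}
\vol\,B_g(z,r)\ge v|B_r|\qquad\text{whenever }d_g(o,z)+r\le1,
\end{equation}
and that, for some $E>0$,
\begin{equation}\label{eq:E}
\|\Rm\|_{L^p(\BB)}+\|\Theta\|_{L^q(\BB\cap\pr M)}\le E\le\eps .
\end{equation}
Put $K_k=E+\sum_{j=1}^k\|\nabla^j\Rm\|_{L^p(\BB)}$.
\begin{enumerate}
\item {\bf Flattening charts.} There is a $CE$-chart $x$ on a set $U$ with $B_g(o,\rho)\subset U\subset\BB$.
\item {\bf Optimal regularity.} There are coordinates $y$ on $U$ in which
\[
\|g-e\|_{L^\infty}\le CE,\qquad \|g-e\|_{W^{k+2,p}}\le CK_k\quad(0\le k\le m).
\]
\item {\bf One chart for all orders.} If $p>n/2$ and $q>n-1$, then $\eps$ and $\rho$ can be chosen independently of $m$. Moreover, one coordinate system on $B_g(o,\rho)$ satisfies the estimates in (2) for all $k\ge0$, with constants depending on $k$.
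\end{enumerate}
\end{theorem}

Theorem \ref{thm:1} follows by applying this to $\lambda^{-2}g$ with $\lambda$ small and $E$ a small multiple of $\eta$. Indeed, the two norms in \eqref{eq:E} are multiplied by $\lambda^{2-n/p}$ and $\lambda^{1-(n-1)/q}$.

\begin{remark}
Let $M^n$, $n\ge3$, be a complete immersed submanifold of a Euclidean space whose second fundamental form is small in $L^n(\BB)$. The Michael--Simon inequality \cite{MS} gives \eqref{eq:vol}, and the Gauss equation gives \eqref{eq:E} with $p=n/2$. So $B_g(o,\rho)$ has bi-Lipschitz coordinates with constant close to $1$. This is a higher-dimensional counterpart of \cite{To}.
\end{remark}

Coordinates with values in $B_r^+$ are \emph{boundary harmonic} if they map $\pr M$ to $\uB_r$, all $x^i$ are harmonic, and $x^1,\dots,x^{n-1}$ restrict to harmonic functions on $\pr M$. For the mean curvature $H=\mathrm{tr}\,\Theta$ we use the $W^{1-1/p,p}$-seminorm
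\[
|H|_p^p=\iint_{(\BB\cap\pr M)^2}\frac{|H(z)-H(z')|^p}{d_g(z,z')^{n+p-2}} .
\]

\begin{theorem}[Boundary harmonic coordinates]\label{thm:harm}
In Theorem \ref{thm:2} let $o\in\pr M$, $p>n/2$ and $q>n-1$. Fix $s$ with
\begin{equation}\label{eq:s}
n<s\le\frac{nq}{n-1},\qquad\frac1p\le\frac1n+\frac1s ,
\end{equation}
and let $\eps,\rho,C$ depend on $s$.
\begin{enumerate}
\item[(a)] There are boundary harmonic coordinates onto $B_\rho^+$, centred at $o$, in which $\|g-e\|_{W^{1,s}}\le CE$.
\item[(b)] If in addition $p\le s$ and $|H|_p\le E$, they can be chosen so that $\|g-e\|_{W^{2,p}}\le CE$.
\end{enumerate}
\end{theorem}

For $(n,p,q)=(3,2,4)$ one can take $s=6$. Under rescaling, $|H|_p$ is multiplied by $\lambda^{2-n/p}$. So, as above, bounds that are not small give charts of uniform size.

\begin{proposition}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(a)] There are compact flat $3$-manifolds $M_k$ with $|\Theta|\le1$ and $r_{vol}(M_k,1)\ge v>0$, and points $o_k\in\pr M_k$, with the following property. There are no $r,C>0$ such that every $M_k$ has a boundary chart onto $B_r^+$, centred at $o_k$, with $C^{-1}e\le g\le Ce$ and $\|g\|_{H^2}\le C$.
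\item[(b)] For small $\eta$, part (1) of Theorem \ref{thm:1} fails if $p<n/2$ or $q<n-1$, however small the norms are. It also fails at either endpoint if the corresponding norm is only bounded.
\end{enumerate}
\end{proposition}

We make no claim about flattening $W^{2,p}$-charts at $p=n/2$, and we do not know whether the dependence on $m$ at the endpoints can be removed.

\section{Improvement of a given chart}\label{sec:improve}

\subsection{The choice of frame}
Let $\omega$ be an $\mathfrak{so}(n)$-valued $1$-form on $\Omega$, with curvature $F=d\omega+\omega\wedge\omega$. For $u:\Omega\to SO(n)$ put $A=u^{-1}du+u^{-1}\omega u$, so that $dA+A\wedge A=u^{-1}Fu$. We consider the flow
\begin{equation}\label{eq:flow}
\pr_tu=-u\xi,\qquad \xi=PA,\qquad u(0)=I,
\end{equation}
in two settings.
\begin{itemize}
\item[(i)] $\Omega=B_1$, $\omega$ is bounded, $F$ is a finite measure, and $u\in W^{1,2n}$.
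\item[(ii)] $\Omega$ is as in Lemma \ref{lem:CM} or \ref{lem:ext}, $P$ has order $m+1$, $\omega$ is smooth, and $u\in W^{m+2,\max(p,2n)}$.
\end{itemize}

\begin{lemma}\label{lem:flow}
There is $\delta_0>0$, depending only on $n$ and the constants in \eqref{eq:P} for $k=0$, with the following property. Suppose that $\|P(u^{-1}Fu)\|_{L^s(\Omega)}\le E_s<\infty$ for $s=n,2n$ and all continuous $u:\Omega\to SO(n)$. If $\|\omega\|_{L^n}+2E_n\le\delta_0$, then the flow exists for all $t\ge0$, and
\[
\|A(t)\|_{L^n}\le\exp(-t/2)\|\omega\|_{L^n}+2E_n .
\]
\end{lemma}

\begin{proof}
In both settings \eqref{eq:flow} is an ordinary differential equation in a Banach algebra, so it has a unique local solution. As $\xi$ is skew, $u$ stays orthogonal. By \eqref{eq:hom},
\begin{equation}\label{eq:Adot}
\pr_tA=-d\xi-[A,\xi]=-A+P\,dA-[A,\xi].
\end{equation}
The commutator is pointwise orthogonal to $A$. By \eqref{eq:P} and Sobolev embedding,
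\[
\|P(A\wedge A)\|_{L^s}\le C\|A\wedge A\|_{L^{ns/(n+s)}}\le C\|A\|_{L^n}\|A\|_{L^s}\qquad(s=n,2n).
\]
Here $n\ge3$ is used. Therefore
\[
\tfrac{d}{dt}\|A\|_{L^s}\le-\|A\|_{L^s}+E_s+C\|A\|_{L^n}\|A\|_{L^s}.
\]
If $4C\delta_0\le1$, a continuity argument with $s=n$ gives the stated bound. The case $s=2n$ then bounds $A$ and $du$ in $L^{2n}$, and $\xi$ in $L^\infty$. This gives global existence in setting (i). In setting (ii), Moser's product estimate then shows that the norm of $u$ grows at most exponentially.
\end{proof}

\subsection{From frames to coordinates}

\begin{proposition}\label{prop:improve}
There are $\delta_1,C>0$, depending only on $n$, with the following property. Let $x:U\to D$ be a $\delta_1$-chart, let $0<E\le\delta_1$, and suppose that
\[
\|\Rm\|_{L^{n/2}(U)}+\|\Theta\|_{L^{n-1}(U\cap\pr M)}\le E .
\]
Then there is $y:U\to\R^n$ with $[y]\le CE$ and $y^n=0$ on $U\cap\pr M$.
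\end{proposition}

\begin{proof}
By scaling, the radius is $1$. We treat $D=B_1^+$; for $D=B_1$ one omits the reflections.

\emph{The frame.} Apply the Gram--Schmidt process to $\pr_1,\dots,\pr_n$. This gives an orthonormal coframe $\theta_0$, with $\theta_0^n$ proportional to $dx^n$, whose connection form satisfies $\|\omega\|_{L^n}\le C\delta_1$.

Let $\sigma$ be the reflection in $\pr\HH$ and $J=\mathrm{diag}(1,\dots,1,-1)$. Extend $\omega$ to $B_1$ by $\sigma^*\omega=J\omega J$. The tangential part of $\omega$ jumps across $\uB_1$ only in the entries $\omega^a_n$ and $\omega^n_a$, and the jump is twice the second fundamental form. Hence $F$ is a measure, and
\[
|F|\le C|\Rm|\,dx+C|\Theta|\,dx'|_{\uB_1},
\]
where $|\Rm|$ is extended evenly.

The Riesz potential of order one maps $L^{ns/(n+s)}(\R^n)$ to $L^s(\R^n)$. It also maps measures on $\pr\HH$ with density in $L^{(n-1)s/n}$ to $L^s(\R^n)$; this is the dual of the Sobolev trace inequality. By the kernel bound in Lemma \ref{lem:CM}, Lemma \ref{lem:flow} applies with $E_n=CE$.

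At a large time we obtain $u\in W^{1,2n}$ with $\|A\|_{L^n}\le CE$. By uniqueness, $u\circ\sigma=JuJ$, so $u$ commutes with $J$ on $\uB_1$. The coframe $\theta=u^{-1}\theta_0$ on $B_1^+$ therefore satisfies $\nabla\theta=-A\otimes\theta$, and the tangential part of $\theta^n$ vanishes on $\uB_1$.

\emph{The coordinates.} Extend $\theta$ by $\sigma^*\theta=J\theta$. Its tangential part does not jump, so $d\theta\in L^{2n}(B_1)$ and $\|d\theta\|_{L^n}\le CE$. Thus $\beta=Pd\theta$ belongs to $W^{1,2n}$, and $\|\beta\|_{W^{1,n}}\le CE$.

Apply Lemma \ref{lem:BB} to each component of $\beta$, and replace the resulting $f$ by $(f+Jf\circ\sigma)/2$. On $B_1$ put
\begin{equation}\label{eq:newy}
y=P\theta+f,\qquad\alpha=\beta-df .
\end{equation}
Then $dy=\theta-\alpha$ and $\|\alpha\|_{L^\infty}+\|\alpha\|_{W^{1,n}}\le CE$. Since $y\circ\sigma=Jy$, we have $y^n=0$ on $\uB_1$. Since $\theta$ is orthonormal, $|y^*e-g|\le CE$. Finally,
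\[
|\nabla^2y|\le C\big(|A|+|\pr\alpha|+|\Gamma||\alpha|\big).
\]
So $y\in W^{2,2n}(B_1^+)$ and $[y]\le CE$.
\end{proof}

\section{Existence of charts of uniform size}\label{sec:blowup}

Let $r_*(z)$ be the supremum of the radii $r$ of $\delta_1$-charts $x$ whose domain contains $z$ and which satisfy $|x(z)|\le r/2$. As $g$ is smooth, $r_*$ has a positive lower bound on each compact set. We shall use the following consequence of Proposition \ref{prop:improve}.

\begin{lemma}\label{lem:restrict}
Let $0<t\le1$ and $r_*(z)>t$. Suppose that \eqref{eq:E} holds on $B_g(z,t)$ with $\eps$ small. Then there is a $CE$-chart $y$ of radius $r\in[t/800,t/8]$, with domain in $B_g(z,t)$, such that $|y(z)|\le r/40$. If $z\in\pr M$, we can take $y(z)=0$.
\end{lemma}

\begin{proof}
Take a $\delta_1$-chart $x$ of radius greater than $t$, as in the definition of $r_*$. If it is a ball, or if $x^n(z)>t/400$, restrict it to $B(x(z),t/400)$. Otherwise restrict it to the half-ball of radius $t/4$ around the projection of $x(z)$ to $\pr\HH$.

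The restricted domain and its part of $\pr M$ have bounded measure. So H\"older's inequality gives the hypothesis of Proposition \ref{prop:improve} with $CE$ in place of $E$. Normalise the resulting map to vanish at the centre. By Lemma \ref{lem:iso}, it restricts to a chart of half the radius.
\end{proof}

Part (1) of Theorem \ref{thm:2} follows from Lemma \ref{lem:restrict} and the next proposition.

\begin{proposition}\label{prop:radius}
There are $\eps,\rho_0>0$, depending only on $n,p,q,v$, such that \eqref{eq:vol} and \eqref{eq:E} imply $r_*(o)>\rho_0$.
\end{proposition}

The proof is by contradiction and occupies the rest of this section.

\subsection{The blow-up sequence}
Suppose that $(M_i,g_i,o_i)$ satisfy the hypotheses with $E_i\to0$ and $r_*(o_i)\to0$. The infimum $\mu_i$ of $r_*(z)/(1-d_{g_i}(o_i,z))$ over $B_{g_i}(o_i,1)$ is positive and tends to $0$. Choose $z_i$ at which this quotient is less than $3\mu_i/2$, and rescale so that $r_*(z_i)=1$.

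The rescaling does not increase the norms in \eqref{eq:E}. For some $R_i\to\infty$ we now have $r_*\ge1/3$ on $B_{g_i}(z_i,R_i)$, and
\begin{equation}\label{eq:growth}
\vol\,B_{g_i}(z_i,R)\ge v|B_R|\qquad(R\le R_i).
\end{equation}
By Lemma \ref{lem:restrict} with $t=1/4$, every point of $B_{g_i}(z_i,R_i-1)$ lies near the centre of a $CE_i$-chart whose radius is bounded below.

\subsection{Rigidity of the limit}
On the concentric ball of a quarter of the radius, each of these charts is $(1+o(1))$-bi-Lipschitz for the distance of $M_i$. Hence a subsequence of $(M_i,z_i)$ converges in the pointed Gromov--Hausdorff sense to a complete length space $(X,z_\infty)$ which is locally isometric to $\HH$. In other words, $X$ is a complete flat manifold with totally geodesic, possibly empty, boundary.

The charts also show that \eqref{eq:growth} passes to the limit. A complete flat manifold without boundary that has Euclidean volume growth is $\R^n$, since a nontrivial deck group is infinite and forces the volume growth to be $o(R^n)$. We apply this to $X$ or to its double. In the second case, $\pr X$ is the fixed set of a reflection. Thus $X=\R^n$ or $X=\HH$.

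\subsection{Gluing of charts}
Let $T_i$ be Gromov--Hausdorff approximations from balls exhausting $(M_i,z_i)$ to $X$. Call an open set $W\subset X$ \emph{good} if, for every compact $Z\subset W$ and all large $i$, there are maps $Y_i$ from neighbourhoods of $T_i^{-1}(Z)$ to $\R^n$ such that
\[
[Y_i]\to0,\qquad\sup|Y_i-T_i|\to0,\qquad Y_i^n=0\text{ on }\pr M_i .
\]
After passing to a subsequence, any given point of $X$ has a good neighbourhood $W'$ for which the maps are the charts $y_i$ above, composed with a fixed Euclidean motion. If these charts are half-balls, the motion preserves $\HH$. We call such a set $W'$ a \emph{chart neighbourhood}.

\begin{lemma}\label{lem:glue}
If $W$ is good and $W'$ is a chart neighbourhood, then $W\cup W'$ is good.
\end{lemma}

\begin{proof}
Let $Z\subset W\cup W'$ be compact. Choose $\chi\in C_c^\infty(\R^n,[0,1])$ equal to $0$ near $Z\setminus W'$ and to $1$ near $Z\setminus W$. Then $Z_0=Z\cap\overline{\{0<\chi<1\}}$ is a compact subset of $W\cap W'$.

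Let $Y_i$ be the maps for a sufficiently large compact subset of $W$. On a fixed neighbourhood of $Z_0$, the maps $f_i=Y_i\circ y_i^{-1}$ satisfy
\[
f_i\to\id\text{ in }C^0\cap W^{2,n},\qquad \sup\dist(\pr f_i,O(n))\to0,\qquad f_i^n=0\text{ on }\pr X .
\]
Let $w_i$ be $f_i-\id$ multiplied by a fixed cut-off function equal to $1$ near $Z_0$. If $X=\HH$, extend $w_i^n$ oddly, and extend the other components by $w(x',-t)=3w(x',t)-2w(x',2t)$. Then $w_i\to0$ in $W^{2,n}(\R^n)$.

Fix a radial mollifier $\phi$ supported in $B_1$, a small $\tau>0$, and a smooth function $\zeta$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. Put $t(x)=\tau\chi(x)$ and
\[
\tilde w_i(x)=\zeta(\chi(x))\int w_i\big(x+t(x)z\big)\phi(z)\,dz .
\]
Then $\tilde w_i=w_i$ where $\chi=0$, $\tilde w_i=0$ where $\chi=1$, and $\tilde w_i^n=0$ on $\pr X$. For small $\tau$, the maps $x\mapsto x+t(x)z$ are diffeomorphisms with uniform bounds. So $\tilde w_i\to0$ in $W^{2,n}$.

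We claim that $\dist(I+\pr\tilde w_i,O(n))\to0$ uniformly near $Z_0$ in $X$. Where $\chi=0$, we have $\pr\tilde w_i=\pr w_i$. Where $\chi\ge1/3$, the mollification scale is bounded below, so $\pr\tilde w_i\to0$ uniformly. At the remaining points,
\[
\pr\tilde w_i(x)=\int\pr w_i(x+tz)\,(I+z\otimes\pr t)\,\phi(z)\,dz .
\]
Let $Q$ be the mean of $\pr w_i$ on $B(x,t)$. Since $\int z\phi=0$, the Poincar\'e inequality gives $|\pr\tilde w_i(x)-Q|\le C\|\pr^2w_i\|_{L^n}$. At least half of $B(x,t)$ lies in $X$, and there $I+\pr w_i=\pr f_i$. The Poincar\'e inequality therefore also gives $\dist(I+Q,O(n))\to0$. This proves the claim, and shows that $[(\id+\tilde w_i)\circ y_i]\to0$ over a neighbourhood of $Z_0$.

Use this map over a neighbourhood of $Z_0$. Over the rest of $Z$, use $Y_i$ where $\chi$ is locally $0$ and $y_i$ where $\chi$ is locally $1$. After shrinking these three open sets slightly, the definitions agree on the overlaps for large $i$.
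\end{proof}

\subsection{The contradiction}
We may assume that $z_\infty=(0,h)$ with $h\ge0$. Put $R=4h+4$. Finitely many applications of Lemma \ref{lem:glue} give maps $Y_i$ for $Z=X\cap B_{2R}$.

By Lemma \ref{lem:iso}, applied in the local charts, $Y_i$ is injective on balls of a fixed radius. Since $Y_i-T_i\to0$, it is injective on $T_i^{-1}(X\cap B_{3R/2})$ for large $i$. For the same reasons it is an open map into $X$ there, which takes interior points to interior points. By connectedness its image contains $X\cap B_R$.

So $Y_i$ restricts to a $\delta_1$-chart of radius $R$ with $|Y_i(z_i)|\le R/2$. This contradicts $r_*(z_i)=1$ and proves Proposition \ref{prop:radius}. \qed

\section{Higher regularity of the coordinates}\label{sec:higher}

We now prove part (2) of Theorem \ref{thm:2}. Let $x:U\to D$ be the chart of part (1). Its radius is bounded below, so we may rescale it to $1$ at the cost of constants. For smooth $y:U\to\R^n$ put
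\[
G_k(y)=\sum_{l=2}^{k+3}\|\nabla^ly\|_{L^p(U)} .
\]

\begin{lemma}\label{lem:step}
There is $\delta=\delta(n,p,m)>0$ such that, if $E$ is small enough, the following holds. For every smooth $y$ with $[y]\le\delta$ there is a smooth $y'$ with $[y']\le CE\le\delta$ and
\begin{equation}\label{eq:contract}
G_k(y')\le\tfrac12G_k(y)+CK_k\qquad(0\le k\le m).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:iso}, $y$ is a coordinate system, and Lemma \ref{lem:ext} applies to $\Omega=y(U)$. We work in these coordinates, with $P$ of order $m+1$, and write $G_k=G_k(y)$. The tensor $\nabla^{l+2}y$ equals $-\pr^l\Gamma$ plus products of weight $l+1$ in $\Gamma$. So
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_{W^{k+1,p}}\le C\big(G_k+\Pi_k(\Gamma)\big).
\end{equation}
Below, $w$ denotes families with $\|w\|_{L^n}\le C\delta$. By Lemma \ref{lem:prod}(a), they satisfy
\begin{equation}\label{eq:small}
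\Pi_k(w)\le\kappa\|w\|_{W^{k+1,p}}+C'E,
\end{equation}
where $\kappa$ is as small as we wish. At present the term $C'E$ is not needed; we keep it for Section \ref{sec:allm}. Constants denoted by $C$ do not depend on $\kappa$ or $C'$.

\medskip\noindent{\bf Control of the frame.}
Let $\theta_0$ be the Gram--Schmidt coframe and $\omega$ its connection form. Then $\|\omega\|_{L^n}\le C\delta$ and $\|P(u^{-1}Fu)\|_{L^n}\le C\|\Rm\|_{L^{n/2}}\le CE$. So Lemma \ref{lem:flow} applies in setting (ii). Put
\[
N_k=\sum_{|I|\le k+1}\|\pr^IA\|_{L^p},\qquad w=(\Gamma,A,\pr\xi).
\]
By \eqref{eq:P} and \eqref{eq:Gamma},
\begin{equation}\label{eq:w}
\|w\|_{W^{k+1,p}}\le C\big(G_k+N_k+\Pi_k(w)\big).
\end{equation}
For small $\kappa$, this and \eqref{eq:small} give
\begin{equation}\label{eq:absorb}
\Pi_k(w)\le C\kappa(G_k+N_k)+2C'E .
\end{equation}

The form $F_A=dA+A\wedge A$ represents $\Rm$ in the coframe $u^{-1}\theta_0$. Hence $\nabla^l\Rm$ is represented by $\pr^lF_A$ plus products of weight $l+2$ in $(\Gamma,A)$. It follows that
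\[
\|P\,dA\|_{W^{k+1,p}}\le C\|dA\|_{W^{k,p}}\le C\big(K_k+\Pi_k(w)\big).
\]
Now apply $\pr^I$ to \eqref{eq:Adot}. The term $[\pr^IA,\xi]$ is orthogonal to $\pr^IA$. The other terms of $\pr^I[A,\xi]$ are products of weight $|I|+1$ in $(A,\pr\xi)$. Therefore
\begin{equation}\label{eq:N}
\tfrac d{dt}N_k\le-N_k+C\big(K_k+\Pi_k(w)\big).
\end{equation}
By \eqref{eq:absorb} and Lemma \ref{lem:flow}, at a sufficiently large time we have
\begin{equation}\label{eq:frame}
\|A\|_{L^n}\le CE,\qquad N_k\le C\kappa G_k+C(1+C')K_k\quad(0\le k\le m).
\end{equation}

\medskip\noindent{\bf Control of the new coordinates.}
Fix such a time and put $\theta=u^{-1}\theta_0$. As in \eqref{eq:newy}, apply Lemma \ref{lem:BB} to $\beta=Pd\theta$, and set $y'=P\theta+f$ and $\alpha=\beta-df$. As before,
\[
dy'=\theta-\alpha,\qquad\|\alpha\|_{L^\infty}+\|\alpha\|_{W^{1,n}}\le CE,\qquad[y']\le CE .
\]
From now on let $w=(\Gamma,A,\pr\alpha)$. The components of $\theta$ are bounded, and $\pr\theta$ is a bilinear expression in $(\Gamma,A)$ and $\theta$. Since $d\theta=-A\wedge\theta$, we get
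\[
\|\alpha\|_{W^{k+2,p}}\le C\|d\theta\|_{W^{k+1,p}}\le C\big(N_k+\Pi_k(w)\big).
\]
So \eqref{eq:w} and \eqref{eq:absorb} also hold for this $w$.

For $1\le l\le k+2$, and modulo products of weight $l$ in $w$, we have
\[
\nabla^l\theta=-\pr^{l-1}A\otimes\theta,\qquad
\nabla^l\alpha=\nabla^l(\alpha_i\,dy^i)=\alpha_i\nabla^{l+1}y^i+\pr^l\alpha_i\otimes dy^i .
\]
Consequently,
\begin{equation}\label{eq:G}
G_k(y')\le\|\alpha\|_{L^\infty}G_k+C\big(N_k+\Pi_k(w)\big).
\end{equation}
Inserting \eqref{eq:absorb} and \eqref{eq:frame}, we obtain \eqref{eq:contract} for small $E$ and $\kappa$. Finally, $y'\in W^{m+3,\max(p,2n)}$, and we smooth it in this space.
\end{proof}

Start from $y=x$, for which every $G_k$ is finite. After finitely many applications of Lemma \ref{lem:step}, we have $[y]\le CE$ and $G_k(y)\le CK_k$ for $0\le k\le m$. By \eqref{eq:Gamma} and Lemma \ref{lem:prod}(a), $\|\Gamma\|_{W^{k+1,p}}\le CK_k$. Since $\pr g$ is bilinear in $g$ and $\Gamma$, the same lemma gives $\|\pr g\|_{W^{k+1,p}}\le CK_k$. This proves part (2) of Theorem \ref{thm:2}. \qed

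\section{The subcritical case and boundary harmonic coordinates}\label{sec:sub}

In this section $p>n/2$, $q>n-1$, and $s$ satisfies \eqref{eq:s}. Let $x$ and $y$ be the coordinates of Theorem \ref{thm:2} for $m=0$, rescaled so that $x$ has radius $1$. Put $\Phi=y\circ x^{-1}$, normalised by $\Phi(0)=0$, and regard $g$ as a metric on $\Omega=\Phi(D)$. Recall from Lemma \ref{lem:restrict} that $|x(o)|\le1/40$, and that $x(o)=0$ if $o\in\pr M$.

\subsection{Flattening the boundary}

\begin{lemma}\label{lem:flat}
Let $D=B_1^+$. There is a smooth embedding $\Psi:B^+_{1/2}\to\Omega$ with $\Psi(0)=0$, taking $\uB_{1/2}$ into $\Sigma=\Phi(\uB_1)$, such that $\|\Psi^*g-e\|_{W^{1,s}}\le CE$. If $p\le s$ and $|H|_p\le E$, then also $\|\Psi^*g-e\|_{W^{2,p}(B^+_{1/4})}\le CE$.
\end{lemma}

\begin{proof}
Put $q_0=(n-1)s/n$, so that $n-1<q_0\le q$. The map $\Phi$ is bi-Lipschitz and $\|\pr g\|_{W^{1,p}}\le CE$. By the trace theorem on $B_1^+$, $\|\pr g\|_{L^{q_0}(\Sigma)}\le CE$. The Euclidean second fundamental form of $\Sigma$ is bounded by $C(|\Theta|+|\pr g|)$. Hence, by Morrey's inequality on $\uB_1$, the Euclidean normal of $\Sigma$ oscillates by at most $CE$.

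After a rotation, $|\Phi^n(a)-\Phi^n(b)|\le CE|a-b|$ for $a,b\in\uB_1$. The vertical projection of $\Phi|_{\uB_1}$ is then $(1+CE)$-bi-Lipschitz. So, over $\uB_{3/4}$, the hypersurface $\Sigma$ is the graph of a function $h$, and
\[
\|h\|_{W^{2-1/s,s}}\le C\|h\|_{W^{2,q_0}}\le CE .
\]
Inside $B_{3/4}$, the domain $\Omega$ is one side of this graph; we may assume it is the upper side. With a mollifier $\phi$ supported in $\uB_1$, put
\[
\bar h(x)=\int h(x'+x^nz)\phi(z)\,dz,\qquad\Psi(x)=(x',x^n+\bar h(x)).
\]
The map $h\mapsto\bar h$ is the usual right inverse of the trace. So $\|\bar h\|_{W^{2,s}(B^+_{1/2})}\le CE$. Together with $W^{1,p}\subset L^s$, this proves the first assertion.

For the second, put $Y=W^{1-1/p,p}(\R^{n-1})$. On $\uB_{1/2}$ the mean curvature equation reads
\[
a^{AB}\pr_A\pr_Bh=bH+c\cdot\pr g .
\]
Here $a,b,c$ are traces of smooth functions of $(g\circ\Psi,\pr\bar h)$. These functions are bounded in $W^{1,s}$, and $a-I$ has norm at most $CE$ in that space. Since $s>n$ and $s\ge p$, functions in $W^{1,s}$ are multipliers of $W^{1,p}$, so their traces are multipliers of $Y$.

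Both $H$ and $\pr g$ have local $Y$-norm at most $CE$. For $H$ this follows from $|H|_p\le E$, the bound on $\Theta$ and the Poincar\'e inequality. Let $\chi$ be a cut-off function supported in the interior of $\uB_{1/2}$ and equal to $1$ on $\uB_{3/8}$. Then
\[
\|\pr^2(\chi h)\|_Y\le C\|\Delta(\chi h)\|_Y\le CE\|\pr^2(\chi h)\|_Y+CE+C\|h\|_{W^{2-1/s,s}} .
\]
The left side is finite because $h$ is smooth, so we can absorb the first term on the right. Thus $\|h\|_{W^{3-1/p,p}(\uB_{3/8})}\le CE$ and $\|\bar h\|_{W^{3,p}(B^+_{1/4})}\le CE$. The assertion follows from the chain rule and $W^{1,p}\subset L^{2p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harm}}
Let $(k,r)=(1,s)$ in case (a) and $(k,r)=(2,p)$ in case (b). By cutting off $\Psi^*g-e$, we obtain a smooth metric $\gamma$ on $\mathbb T^{n-1}\times[0,1]$ which equals $\Psi^*g$ on $B^+_{1/6}$ and satisfies $\|\gamma-e\|_{W^{k,r}}\le CE$.

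As $kr>n$, the space $W^{k,r}$ and its trace space $W^{k-1/r,r}$ are Banach algebras. Write the Laplace equations of $\gamma$ and of the induced metric on $\{x^n=0\}$ in divergence form. Their coefficients differ from the flat ones by at most $CE$ in the respective algebra. A Neumann series and the estimates for the flat Laplacian therefore solve the following two problems.

First, find periodic functions $v^A$, $A<n$, such that $x^A+v^A$ is harmonic on $\{x^n=0\}$. They satisfy $\|v\|_{W^{k+1-1/r,r}}\le CE$.

Second, find $w=(w^1,\dots,w^n)$ such that $x+w$ is harmonic, $w=(v,0)$ on $\{x^n=0\}$, and $w=0$ on $\{x^n=1\}$. It satisfies $\|w\|_{W^{k+1,r}}\le CE$.

The map $x+w-w(0)$ is smooth by elliptic regularity, and is $CE$-close to the identity in $C^1$. It gives boundary harmonic coordinates onto $B^+_{1/8}$. By the chain rule, $\|g-e\|_{W^{k,r}}\le CE$ in these coordinates. \qed

\subsection{One chart for all orders}\label{sec:allm}
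We prove part (3) of Theorem \ref{thm:2}. Define $\tilde x=\Psi^{-1}\circ y$ if $D=B_1^+$, and $\tilde x=y$ if $D=B_1$. This maps a set $U'\supset B_g(o,1/4)$ onto $B^+_{1/2}$ or $B_{1/2}$, and in these coordinates $\|g-e\|_{W^{1,s}}\le CE$. We now work on $U'$.

Consider any smooth $y$ with $[y]+G_0(y)\le C_0E$, where $C_0$ is a large constant and $E$ is small. Then $\|\nabla^2y\|_{L^s}\le CC_0E$. By Morrey's inequality, $y\circ\tilde x^{-1}$ is $C^1$-close to a Euclidean motion. So $y(U')$ is star-shaped with respect to a ball of radius $1/8$.

We can therefore repeat the proof of Lemma \ref{lem:step} with the operator $P$ of Lemma \ref{lem:CM}, which does not depend on $m$. The case $k=0$ shows that $y'$ again satisfies $[y']+G_0(y')\le C_0E$. It also shows that $\|w\|_{W^{1,p}}\le CC_0E$ throughout the construction; for the flow, use \eqref{eq:N} and $N_0(0)\le CG_0$. In particular $\|w\|_{L^s}\le1$.

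Lemma \ref{lem:prod}(b) now gives \eqref{eq:small} for every $k$ and every $\kappa>0$, with no further smallness assumption. The coefficient $\|\alpha\|_{L^\infty}\le CE$ in \eqref{eq:G} does not depend on $k$. Hence, for any $m$, we can achieve \eqref{eq:contract} with constants $C_k$ independent of $m$.

Iterate, starting from the coordinates of part (2) and taking $m=j$ at the $j$-th step. This gives maps $y_j$, normalised by $y_j(o)=0$, with
\[
\limsup_{j\to\infty}G_k(y_j)\le2C_kK_k\qquad\text{for every }k.
\]
A subsequence converges smoothly on $U'$. The limit has the required bounds, as at the end of Section \ref{sec:higher}. \qed

\section{Counterexamples}\label{sec:examples}

In this section we prove Proposition \ref{prop:sharp}.

\subsection{The mean curvature obstruction}
Suppose that, in a boundary chart, $g$ is uniformly positive and bounded in $W^{2,p}$ with $p>n/2$. The mean curvature of the level sets of $x^n$ is linear in $\pr g$, with coefficients depending smoothly on $g$. So it is bounded in $W^{1,p}$, and its trace $H$ is bounded in $W^{1-1/p,p}$. Thus a bound of the kind assumed in Theorem \ref{thm:harm}(b) is necessary.

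Now give
\[
M_k=\big\{x\in(\R/2\pi\mathbb Z)^2\times\R:\ k^{-2}\sin(kx^1)\le x^3\le3\big\}
\]
the flat metric, and let $o_k=0$. Then $|\Theta|\le1$. The boundaries are uniformly Lipschitz graphs, so the volume radius is bounded below. On the lower boundary,
\[
H_k=\pm\sin(kx^1)\big(1+k^{-2}\cos^2(kx^1)\big)^{-3/2}.
\]
Suppose there were charts as in Proposition \ref{prop:sharp}(a). They would be uniformly bi-Lipschitz on the boundary, and such maps preserve $H^{1/2}$. So $H_k$ would be bounded in $H^{1/2}$ of a fixed disc in the $(x^1,x^2)$-plane, and hence precompact in $L^2$ of that disc. But $H_k$ tends to $0$ weakly and not strongly. This proves part (a).

\begin{remark}
The gap in \cite{Cz} is in Section 5.2.3. There, the convergence of $\mathrm{tr}\,\Theta$ in $H^{1/2}$ is deduced from that of the tangential components $g_{AB}$ in $H^2$. However, $\Theta$ also involves derivatives of the shift, that is, of the components $g^{3A}$, and these are estimated only afterwards.
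\end{remark}

\subsection{Optimality of the exponents}
Suppose that $B_g(z,r)$ carries coordinates with $(1-\eta)e\le g\le(1+\eta)e$. Their image lies in a Euclidean ball of radius $(1-\eta)^{-1/2}r$. So
\begin{equation}\label{eq:upper}
\vol\,B_g(z,r)\le\Big(\frac{1+\eta}{1-\eta}\Big)^{n/2}|B_r| .
\end{equation}
We construct two families from two copies of a fixed flat $n$-torus.

For the first family, remove a ball of radius $\lambda$ from each copy, and join the copies by a fixed smooth neck scaled by $\lambda$. This gives closed manifolds with $\|\Rm\|_{L^p}=C\lambda^{n/p-2}$.

For the second family, slit both copies along a flat $(n-1)$-disc of radius $2\lambda$ and glue them crosswise. Then remove the open $\lambda$-neighbourhood of the rim of the disc. This gives flat manifolds with smooth boundary and $\|\Theta\|_{L^q}=C\lambda^{(n-1)/q-1}$.

In both families the volume radius is bounded below uniformly in $\lambda$. Indeed, near the junction the manifold is a rescaling of a fixed manifold with two Euclidean ends. For $z$ at the junction and any fixed small $r$, we have $\vol\,B_g(z,r)\to2|B_r|$ as $\lambda\to0$. This contradicts \eqref{eq:upper} for small $\eta$, and proves part (b). \qed

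\appendix

\section{Bounded primitives}\label{app:BB}

We prove Lemma \ref{lem:BB}. The idea is to correct each frequency-localised piece of $\beta$ by an exact form so that it vanishes at a chosen point, and to average this point against the energy of $\beta$. A related summation of first moments appears on the dual side in the work of Stolyarov \cite{Sto}, on which \cite{DDSWY} is based.

We may assume that $\beta\ne0$. Let $\beta=\sum_{j\ge0}\beta_j$ be the inhomogeneous Littlewood--Paley decomposition. Then $\|\beta_0\|_{L^\infty}\le C\|\beta\|_{L^n}$. The measure $\mu=(\MM\pr\beta)^n\,dx$ has positive density, and $\mu(\R^n)^{1/n}\le C\|\pr\beta\|_{L^n}$.

For $j\ge1$, let $(\eta_Q)$ be a smooth partition of unity at scale $2^{-j}$, indexed by the dyadic cubes $Q$ of that side length. Choose concentric balls $B_Q$, and an integer $L=L(n)$, such that
\[
B(x,2^{-j})\subset B_Q\subset B(x,2^{L-j})\qquad\text{for }x\in\mathrm{supp}\,\eta_Q .
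\]
Define $f=\sum_{j\ge1}f_j$, where
\[
f_j(x)=\sum_Q\frac{\eta_Q(x)}{\mu(B_Q)}\int_{B_Q}\beta_j(z)\cdot(x-z)\,d\mu(z).
\]

\subsection{The Sobolev estimates}
On $B(x,2^{L-j})$ we have $|\beta_j|\le C\MM\beta_j(x)$. Therefore $|\pr^lf_j|\le C_l2^{(l-1)j}\MM\beta_j$ for all $l\ge0$. Let $\Delta_i$ be the Littlewood--Paley projections. Using $l=0$ for $i\le j$ and $l=k+2$ for $i>j$, we obtain
\[
2^{(k+1)i}|\Delta_if_j|\le C2^{-|i-j|}\,2^{kj}\MM\MM\beta_j .
\]
The Littlewood--Paley theorem and the Fefferman--Stein maximal inequality now show that the series converges in $W^{k+1,s}$ whenever $\beta\in W^{k,s}$, and that $\|f\|_{W^{k+1,s}}\le C\|\beta\|_{W^{k,s}}$.

\subsection{The uniform estimate}
For $j\ge1$, the form $\beta_j$ is $2^{-j}$ times a convolution of $\pr\beta$ with an $L^1$-normalised Schwartz kernel of scale $2^{-j}$. Hence
\[
\sup_{B_Q}\big(|\beta_j|+2^{-j}|\pr\beta_j|\big)\le C2^{-j}\inf_{B_Q}\MM\pr\beta\le C\mu(B_Q)^{1/n}.
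\]
Since $\sum\eta_Q=1$, the form $(\beta_j-df_j)(x)$ equals
\[
\sum_Q\frac1{\mu(B_Q)}\int_{B_Q}\Big(\eta_Q(x)\big(\beta_j(x)-\beta_j(z)\big)-\big(\beta_j(z)\cdot(x-z)\big)\,d\eta_Q(x)\Big)\,d\mu(z).
\]
So it is bounded by a constant times the sum of boundedly many terms
\[
S_Q=\mu(B_Q)^{1/n-1}\int_{B_Q}2^j|x-z|\,d\mu(z),\qquad x\in\mathrm{supp}\,\eta_Q .
\]
Fix $x$ and put $m(t)=\mu(B(x,t))$. Split the integral at $|x-z|=2^{-j}$. On the inner part, use $\mu(B_Q)\ge m(|x-z|)$. On the outer part, use $b^{1/n-1}(b-a)\le n(b^{1/n}-a^{1/n})$ with $a=m(2^{-j})$ and $b=\mu(B_Q)$. This gives
\begin{align*}
S_Q\le{}&\int_{|x-z|\le2^{-j}}2^j|x-z|\,m(|x-z|)^{1/n-1}\,d\mu(z)\\
&+2^Ln\big(m(2^{L-j})^{1/n}-m(2^{-j})^{1/n}\big).
\end{align*}
The sum over $j$ of the first terms is at most
\[
2\int_{\R^n}m(|x-z|)^{1/n-1}\,d\mu(z)=2n\,\mu(\R^n)^{1/n}.
\]
The second terms telescope, and their sum is at most $2^LnL\,\mu(\R^n)^{1/n}$. Hence $\sum_{j\ge1}|\beta_j-df_j|\le C\|\pr\beta\|_{L^n}$ everywhere. \qed

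\section{A Poincar\'e operator on almost isometric domains}\label{app:ext}

We prove Lemma \ref{lem:ext} by constructing an extension operator which commutes with $d$. The construction adapts Stein's \cite{St}, which was carried over to differential forms on Lipschitz domains in \cite{HLZ}.

\subsection{An inward vector field}
Let $a_0=(0,\dots,0,1/2)$, so that $B(a_0,1/2)\subset D$. For $a\in D$ and $0<t\le1$ put $a[t]=a+t(a_0-a)$. By convexity and Lemma \ref{lem:iso},
\begin{equation}\label{eq:cone}
B(\Phi(a[t]),t/4)\subset\Omega .
\end{equation}
Let $\ell=\dist(\cdot,\Omega)$, and let $(\chi_Q)$ be a Whitney partition of unity of $\R^n\setminus\Omega$. For each Whitney cube choose $a_Q\in D$ with $\dist(Q,\Phi(a_Q))=\dist(Q,\Omega)=:\ell_Q$. For constants $L$ and $c$ to be fixed, define on $\{0<\ell<c\}$
\[
\bar\ell=\sum\chi_Q\ell_Q,\qquad V=\sum\chi_Q\big(\Phi(a_Q[L\ell_Q])-\Phi(a_Q)\big).
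\]
Then $\bar\ell$ is comparable to $\ell$, and $|\pr^k\bar\ell|+|\pr^kV|\le C_{k,L}\ell^{1-k}$.

Given $x$, choose $a\in D$ with $|x-\Phi(a)|=\ell(x)$. All $a_Q$ with $\chi_Q(x)\neq0$ satisfy $|a_Q-a|\le C\ell$. Lemma \ref{lem:iso}(a), applied on $D\cap B(a,CL\ell)$, gives
\[
\big|x+\lambda V(x)-\Phi(a[\lambda L\bar\ell\,])\big|\le\ell+CL\ell(\delta+\ell)\qquad(1\le\lambda\le2),
\]
with $C$ independent of $L$. Choose $L$ large, and then $c$ and $\delta$ small, depending only on $n$. By \eqref{eq:cone}, the convex set
\[
T_x=\bigcup_{1\le\lambda\le2}B\big(x+\lambda V(x),2\bar\ell(x)\big)
\]
lies in $\Omega\cap B(x,C\ell)$.

\subsection{The extension}
Let $\phi$ be a mollifier supported in $B_1$. Choose $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$ and $\int\lambda^j\psi(\lambda)\,d\lambda=0$ for $1\le j\le N+2$. For a form $\omega$ of degree at most $2$, put $\EE\omega=\omega$ on $\Omega$. On $\{0<\ell<c\}$ put
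\[
\EE\omega=\iint\psi(\lambda)\phi(z)\,\sigma_{\lambda,z}^*\omega\,dz\,d\lambda,\qquad\sigma_{\lambda,z}(x)=x+\lambda\big(V(x)+\bar\ell(x)z\big).
\]
Off $\pr\Omega$, the operator $\EE$ commutes with $d$. It reproduces forms whose coefficients are polynomials of degree at most $N$. Indeed, for such a form, $\sigma_{\lambda,z}^*\omega$ is a polynomial in $\lambda$ of degree at most $N+2$ with constant term $\omega$.

Changing variables from $z$ to $w=\sigma_{\lambda,z}(x)$ gives
\[
\EE\omega(x)=\int_{T_x}K(x,w)\omega(w)\,dw,\qquad|\pr_x^kK|\le C\ell^{-n-k}.
\]
Subtract from $\omega$ a suitable polynomial of degree less than $k$, and apply the Poincar\'e inequality on $T_x$. This yields
\[
|\pr^k\EE\omega(x)|\le C\MM(1_\Omega\pr^k\omega)(x)\qquad(0\le k\le N).
\]

Let $\omega$ be the restriction of a smooth form $\bar\omega$ on $\R^n$. By Taylor's theorem, $\pr^k(\EE\omega-\bar\omega)=O(\ell^{N+1-k})$ for $k\le N$. So $\EE\omega$ is $C^N$ across $\pr\Omega$. Such forms are dense in $W^{k,s}(\Omega)$, because $\Phi$ is a smooth embedding of $D$. Hence $\EE$ is bounded from $W^{k,s}(\Omega)$ to $W^{k,s}(\{\ell<c\})$ and commutes with $d$. Multiplying by a cut-off function gives the extension operator of the lemma.

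Finally, $\Omega$ is $C\delta$-close to an isometric copy of $D$. For small $\delta$, the $c/2$-neighbourhood $D'$ of this copy is convex and satisfies $\Omega\subset D'\subset\{\ell<c\}$. Composing $\EE$ with the operator of Lemma \ref{lem:CM} for $D'$ gives the required Poincar\'e operator. \qed

\begin{thebibliography}{99}

\bibitem{An} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas, M. Taylor, \emph{Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem}, Invent. Math. 158 (2004).

\bibitem{Ar} D. Ars\'enio, \emph{Bourgain--Brezis selection maps for Hodge systems in Besov and Triebel--Lizorkin spaces}, arXiv:2609.33876.

\bibitem{BL} M. Bonk, U. Lang, \emph{Bi-Lipschitz parameterization of surfaces}, Math. Ann. 327 (2003).

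\bibitem{BB} J. Bourgain, H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. 9 (2007).

\bibitem{BRWY} P. Bousquet, E. Russ, Y. Wang, P.-L. Yung, \emph{Approximation in higher-order Sobolev spaces and Hodge systems}, J. Funct. Anal. 276 (2019).

\bibitem{CM} M. Costabel, A. McIntosh, \emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010).

\bibitem{Cz} S. Czimek, \emph{Boundary harmonic coordinates on manifolds with boundary in low regularity}, Comm. Math. Phys. 371 (2019); arXiv:1708.01667.

\bibitem{DDSWY} X. Dai, W. Deng, Y. Shi, T. Wu, Y. Yang, \emph{Bounded representatives in critical Sobolev--Hodge spaces}, arXiv:2608.07845.

\bibitem{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Univ. Press, 2002.

\bibitem{HLZ} R. Hiptmair, J. Li, J. Zou, \emph{Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal. 263 (2012).

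\bibitem{Kn} K. Knox, \emph{A compactness theorem for Riemannian manifolds with boundary and applications}, arXiv:1211.6210.

\bibitem{Ko} S. Kodani, \emph{Convergence theorem for Riemannian manifolds with boundary}, Compositio Math. 75 (1990).

\bibitem{LL} M.-C. Lee, T.-K. Lee, \emph{Local mollification of metrics with small curvature concentration}, arXiv:2510.12673.

\bibitem{MR} D. Martino, T. Rivi\`ere, \emph{Construction of harmonic coordinates for weak immersions}, arXiv:2510.10601.

\bibitem{MS} J. Michael, L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem{MSv} S. M\"uller, V. \v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995).

\bibitem{Pe} P. Petersen, \emph{Convergence theorems in Riemannian geometry}, in: Comparison geometry, MSRI Publ. 30, 1997.

\bibitem{St} E. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

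\bibitem{Sto} D. Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024).

\bibitem{To} T. Toro, \emph{Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds}, J. Differential Geom. 39 (1994).

\bibitem{Uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem{Ya} D. Yang, \emph{Convergence of Riemannian manifolds with integral bounds on curvature I, II}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\end{thebibliography}

\end{document}
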